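\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\centerline{\large\bf What the front of a branching Brownian motion remembers}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} The rightmost position of a branching Brownian motion keeps for ever one trace of the early history of the process, the limit $Z$ of the derivative martingale. We prove that it keeps no other: its tail $\sigma$-field is generated by $Z$. This remains true if, at each time $t$, one observes all the particles within distance $t^\beta$ of the rightmost one, for any $\beta<1/2$. The exponent $1/2$ is sharp. For $\beta>1/2$, the tail $\sigma$-field determines the limits of all the additive martingales.\par}
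\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model}

A binary branching Brownian motion (BBM) starts with one particle at the origin. Particles follow independent standard Brownian motions, and each of them is replaced at rate $1$ by two children. We write $\cN(t)$ for the population at time $t$, $X_u(t)$ for the position of $u\in\cN(t)$, $(\mathcal F_t)$ for the natural filtration, and $R(t):=\max_{u\in\cN(t)}X_u(t)$. Bramson \cite{Bramson} proved that $R(t)-m(t)$ converges in law, where $m(t):=\sqrt2t-\frac{3}{2\sqrt2}\log t$. By Hu and Shi \cite{HuShi} and Roberts \cite{Roberts}, almost surely,
\begin{equation}\label{as}
R(t)-\sqrt2t\to-\infty\qquad\text{and}\qquad R(t)-\sqrt2t=O(\log t).
\end{equation}
The limits of the additive martingales and of the derivative martingale,
\begin{align*}
W(\lambda)&:=\lim_{t\to\infty}\sum_{u\in\cN(t)}e^{\lambda X_u(t)-(1+\lambda^2/2)t},\qquad|\lambda|<\sqrt2,\\
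Z&:=\lim_{t\to\infty}\sum_{u\in\cN(t)}\big(\sqrt2t-X_u(t)\big)e^{\sqrt2X_u(t)-2t},
\end{align*}
exist and are positive almost surely, and $\lambda\mapsto W(\lambda)$ is analytic; see \cite{Biggins,LS}.

Lalley and Sellke \cite{LS} discovered two complementary facts about the lead. First, no early advantage secures it: every particle has a descendant which is rightmost at some time. Chen \cite{Chen} showed that the time needed for this to happen to all the particles of $\cN(s)$ is $\exp\{(2+2\sqrt2+o(1))s\}$. Second, the early history is never forgotten: the limit law of $R(t)-m(t)$ is a Gumbel law shifted by a multiple of $\log Z$. They also conjectured, and Arguin, Bovier and Kistler \cite{ABKerg} proved (see also Flath \cite{Flath}), that for a constant $C_*>0$ and every $x\in\R$,
\begin{equation}\label{ergodic}
\lim_{T\to\infty}\frac1T\int_1^T\mathbf 1_{\{R(t)-m(t)\le x\}}\,dt=\exp\big(-C_*Ze^{-\sqrt2x}\big)\quad\text{almost surely.}
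\end{equation}
Hence $Z$ can be read on any final portion of the trajectory of $R$.

\subsection{The main problem}

We ask whether anything else can be read there. The whole population certainly remembers more than $Z$, since it determines the function $W$. The limit theorems for the extremal process \cite{ABBS,ABKext} involve only $Z$, but they do not answer the question. An observer who follows the front for an infinite time may detect effects which vanish in these limits, and the more particles are observed, the finer these effects can be.

For $\beta>0$, let
$$\mathcal E_\beta(t):=\sum_{u\in\cN(t)}\mathbf 1_{\{X_u(t)>R(t)-t^\beta\}}\,\delta_{X_u(t)}$$
be the front of width $t^\beta$. Our objects of study are the tail $\sigma$-fields
$$\cT_R:=\bigcap_{T>0}\sigma\big(R(t),\,t\ge T\big),\qquad\cT_\beta:=\bigcap_{T>0}\sigma\big(\mathcal E_\beta(t),\,t\ge T\big).$$
They increase with $\beta$, and (\ref{ergodic}) gives $\sigma(Z)\subset\cT_R\subset\cT_\beta$. All relations between $\sigma$-fields of the BBM are meant up to null sets.

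\subsection{The main results}

\begin{theorem}\label{main}
For every $\beta\in(0,1/2)$, we have $\cT_R=\cT_\beta=\sigma(Z)$.
\end{theorem}

Thus, given $Z$, every asymptotic event of the front has probability $0$ or $1$. Equivalently, for every integrable function $\xi$ of the BBM,
$$\E\big[\xi\,\big|\,\mathcal E_\beta(t),\,t\ge T\big]\longrightarrow\E[\xi\,|\,Z]\quad\text{almost surely as }T\to\infty.$$
The situation changes abruptly at width $\sqrt t$.

\begin{theorem}\label{wide}
For every $\beta>1/2$ and $|\lambda|<\sqrt2$, the variable $W(\lambda)$ is $\cT_\beta$-measurable. Moreover $\cT_\beta\neq\sigma(Z)$.
\end{theorem}

For instance, a front of width $t^{0.51}$ determines $W(0)=\lim e^{-t}\#\cN(t)$, although it contains a vanishing fraction of the population.

Theorem \ref{main} also applies to the competition between families studied in \cite{Chen,LS}. For $t\ge s$, let $I_s(t)\in\cN(s)$ be the ancestor of the rightmost particle at time $t$, ties being broken in a fixed order. For $u\in\cN(s)$, let $Z^u$ be the analogue of $Z$ for the shifted subtree of $u$.

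\begin{corollary}\label{families}
Given $\mathcal F_s$ and $(Z^u,\,u\in\cN(s))$, every event in the tail $\sigma$-field of the process $(R(t),I_s(t))_{t\ge s}$ has probability $0$ or $1$.
\end{corollary}

\begin{remark}\rm
Here is a heuristic reason for the exponent $1/2$. After an exponential tilt, the density of particles approximately solves the heat equation, and a front of width $t^\beta$ measures it with precision $\exp(-ct^\beta)$. To hide an early perturbation, one needs a nonzero function on $[0,\infty)$ with this decay and with all its moments equal to zero. As in the Stieltjes moment problem, such functions exist exactly when $\beta<1/2$. We do not treat the case $\beta=1/2$, and we do not identify $\cT_\beta$ completely for $\beta>1/2$.
\end{remark}

To our knowledge, none of these tail $\sigma$-fields had been identified. The closest earlier results are (\ref{ergodic}) and the description of the tail $\sigma$-field of a Galton--Watson process by Lootgieter \cite{Loot}. Our last step is an argument of the latter type, applied to the Galton--Watson process of Neveu \cite{Neveu}. The noise which erases the rest of the past is the one behind the fluctuations of the derivative martingale, found by Maillard and Pain \cite{MP}.

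The main work is to show that delaying a subtree has no effect on the tail $\sigma$-field of the front. To do so, we bound the influence, in total variation, of one additional particle. This influence satisfies McKean's equation \cite{McKean}, with the product replaced by a convolution of laws. We estimate it by means of a fundamental solution of the heat equation which decays very fast, in the spirit of Carleman's formulas and of Jones \cite{Jones}.

Section 2 fixes the notation. In Section 3 we hide one particle in a Poisson immigration. Section 4 constructs the fundamental solution, and Section 5 bounds the influence of one particle. Theorem \ref{main} and its corollary are proved in Section 6, and Theorem \ref{wide} in Section 7.

\section{Preliminaries}

\subsection{Depths}

From now on we describe particles by their \emph{depth} $V_u(t):=t-\sqrt2X_u(t/2)$. Depths are Brownian motions with variance $1$ and drift $1$, and the branching rate is $1/2$. We keep the notation $\cN(t)$ in this time scale, and we write $Z$ for $\lim\sum_uV_u(t)e^{-V_u(t)}$, which only changes $Z$ by a factor $\sqrt2$.

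Under $\E_x$, where $x=(t,y)$, the BBM starts at time $t$ from one particle at depth $y$, and $B$ is a driftless Brownian motion with $B_t=y$. The many-to-one formula (see \cite{HR}) reads
\begin{equation}\label{mto}
\E_x\Big[\sum_{u\in\cN(s)}H\big(V_u(r),\,t\le r\le s\big)\Big]=\E_x\Big[e^{B_s-y}H\big(B_r,\,t\le r\le s\big)\Big].
\end{equation}
It also holds when particles are stopped on leaving a space-time domain. In particular, a BBM started at depth $y$ reaches a depth $\ell<y$ with probability at most $e^{\ell-y}$.

The letters $c,C$ denote positive constants which may change from line to line. Let $p_t$ be the heat kernel, and $p^0_t(a,b)$ the kernel of Brownian motion killed at $0$. We shall use
\begin{equation}\label{killed}
c\,\frac{ab}{t^{3/2}}\mathbf 1_{\{a,b\le2\sqrt t\}}\le p^0_t(a,b)\le C\frac{ab}{t^{3/2}},\qquad\int_0^\infty p_t^0(a,b)\,dt=2\min(a,b).
\end{equation}

\begin{lemma}\label{second}
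Start from $(0,y)$ with $y>0$, and let $D_t$ be the sum of $V_u(t)e^{-V_u(t)}$ over the particles whose ancestral depths have stayed positive. Then $\E[D_t^2]\le Ce^{-y}$ for all $t$.
\end{lemma}

\pf By (\ref{mto}), $\E[D_t]=ye^{-y}$. Decomposing pairs of particles at their branching point,
$$\E[D_t^2]=e^{-y}\int_0^\infty\Big(p^0_t(y,b)+\int_0^tp^0_s(y,b)\,ds\Big)b^2e^{-b}\,db,$$
and we conclude by (\ref{killed}). \qed

Start from $(0,0)$, and stop each particle when it first reaches depth $n$. By (\ref{as}), the number $N_n$ of stopped particles is finite. Set $c_n:=e^n/n$.

\begin{fact}[Neveu \cite{Neveu}; Dubuc and Seneta \cite{DS}]\label{gw}
The sequence $(N_n)$ is a Galton--Watson process with mean $e$, whose offspring law charges every positive integer, and $N_n/c_n\to Z$ almost surely. For all $k,j\ge1$ and $z>0$,
$$\lim_{n\to\infty}c_n\,\p\big(N_n=\lceil c_nz\rceil\,\big|\,N_k=j\big)=w_{k,j}(z),$$
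where $w_{k,j}$ is a density of $Z$ given $N_k=j$.
\end{fact}

The second assertion is the local limit theorem of \cite{DS}, which holds for every aperiodic supercritical Galton--Watson process with finite mean and any number of ancestors.

\subsection{Windows and seminorms}

Let $\Omega$ be the set of families $\omega=(\omega_t)_{t\in\mathbb Q_+}$ of finite point measures on $\R$, with the product $\sigma$-field. Let $P_x$ be the law on $\Omega$ of the depths of a BBM started from $x$; this family is empty before its starting time. Addition in $\Omega$ defines a commutative convolution $*$ of finite signed measures. Its unit $\delta$ is the Dirac mass at the empty family. We set
$$U_x:=P_x-\delta.$$

Fix $\beta\in(0,1)$ and let $\gamma(t):=t^\beta$. The \emph{window} is the region $\{(t,y):y<\gamma(t)\}$. Let $\cO_{T,T'}$ be generated by the restrictions of $\omega_t$ to the window for $T\le t\le T'$. Let $\cO_T:=\cO_{T,\infty}$ and $\cO:=\bigcap_T\cO_T$.

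A limit in probability, as $T\to\infty$, of $\cO_T$-measurable variables is almost surely equal to an $\cO$-measurable variable, and the same holds for any tail $\sigma$-field. Let $\beta<\beta'$. By (\ref{as}) and right-continuity, at all large times, the front of exponent $\beta$ is determined by the window of exponent $\beta'$, and the window of exponent $\beta$ by the front of exponent $\beta'$. \emph{It is therefore enough to prove both theorems with $\cO$ in place of $\cT_\beta$.}

For a finite signed measure $m$ on $\Omega$ and $T<T'<\infty$, let $\|m\|_{T,T'}$ be the supremum of $|m(F)|$ over the $\cO_{T,T'}$-measurable $F$ with $|F|\le1$. Define $\|m\|_\tail$ in the same way from $\cO$. By martingale convergence,
\begin{equation}\label{limit}
\|m\|_\tail=\lim_{T\to\infty}\downarrow\ \lim_{T'\to\infty}\uparrow\ \|m\|_{T,T'}.
\end{equation}
Restriction to the window commutes with addition. Hence, by Fubini's theorem, all these seminorms satisfy $\|m*m'\|\le\|m\|\,\|m'\|$. A statement written with $\|\cdot\|$ applies to each of them, and constants never depend on $T,T'$.

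\medskip
In Sections 3 to 6, we fix $0<\beta<\beta_1<\beta_2<1/2$.

\section{Hiding a particle in a Poisson immigration}

Let $\mu$ be a measure on $[0,\infty)\times\R$ which is finite on bounded time intervals. We denote by $Q_\mu$ the law of the superposition of independent BBMs started from the points of a Poisson process of intensity $\mu$. These points are the \emph{immigrants}. We call $\mu$ \emph{rich} if there is $\varepsilon_t\to0$ such that, for all large $t$,
\begin{equation}\label{rich}
\int_{\mathcal R_t}ye^{-y}\,\mu(ds,dy)\ge t^{-\varepsilon_t},\qquad\text{where }\mathcal R_t:=[0,t/2]\times[t^{1/2-\varepsilon_t},\sqrt t\,].
\end{equation}

At each branching, we distinguish a first child and a second child. Along a line of first children, second children are born at the times of a Poisson process of rate $1/2$, independent of the trajectory of the line, and they start independent BBMs.

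\begin{lemma}\label{contains}
For every $x$, there is a random pair $(\omega,\mu)$, with $\mu$ almost surely rich, such that $P_x=\E[\delta_\omega*Q_\mu]$.
\end{lemma}

\pf Consider the line of first children issued from the root, and number the side trees born on it by $j=1,2,\dots$ Almost surely, the time and the depth at which the $j$-th tree is born are both equivalent to $2j$.

Let $t_k:=e^{k^3}$. For $k^2<j\le(k+1)^2$, take the particles of the $j$-th tree when its age is $t_k$, and follow their lines of first children for one unit of time. Call immigrants the second children born on these pieces of lines. Let $\mu$ be one half of the space-time occupation measure of the pieces, and let $\omega$ consist of all the particles outside the subtrees of the immigrants. Given $(\omega,\mu)$, the immigrants form a Poisson process of intensity $\mu$. This proves the formula.

It remains to see that $\mu$ is rich. Translate the $j$-th tree so that it starts from $(0,1)$. Let $\Xi_j$ be the integral over $s\in[t_k,t_k+1]$ of the sum of $V_u(s)e^{-V_u(s)}$ over the followed particles whose depth lies in $[\sqrt{t_k}/2,\sqrt{t_k}]$ and whose ancestral depths have stayed positive. By (\ref{mto}) and (\ref{killed}), $\E[\Xi_j]\ge c$. By Lemma \ref{second}, $\E[\Xi_j^2]\le C$. So $\p(\Xi_j\ge c)\ge c$ by the Paley--Zygmund inequality.

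The $\Xi_j$ are independent. By the Borel--Cantelli lemma, for all large $k$, one of the $2k+1$ trees attached to $k$ has $\Xi_j\ge c$. If $4t_k\le t<4t_{k+1}$, this tree contributes at least $ce^{-3(k+1)^2}=t^{-o(1)}$ to the integral of $ye^{-y}$ over $[0,t/2]\times[\sqrt{t_k}/2,\sqrt t\,]$. Since $t_k=t^{1-o(1)}$, (\ref{rich}) holds. \qed

Until the end of Section 5, $\mu$ is a fixed rich measure, on which constants may depend. For $\theta>0$ we write $Q^\theta:=Q_{\theta\mu}$, and we define the rescaled \emph{influence} of a particle at $x=(t,y)$ by
$$\Psi_\theta(x):=e^y\,\|U_x*Q^\theta\|.$$
It is non-increasing in $\theta$, and $\Psi_\theta(x)\le2e^y$. Since $Q^\theta=Q^{\theta/2}*Q^{\theta/2}$,
\begin{equation}\label{product}
\|m*m'*Q^\theta\|\le\|m*Q^{\theta/2}\|\,\|m'*Q^{\theta/2}\|.
\end{equation}
Moreover, by telescoping,
\begin{equation}\label{tele}
\|(P_{x_1}*\dots*P_{x_n}-\delta)*Q^\theta\|\le\sum_{i=1}^n\|U_{x_i}*Q^\theta\|.
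\end{equation}
Let $\sigma$ be the minimum of a fixed time and of the hitting time of a fixed depth. Stopping the particles according to $\sigma$ and using (\ref{tele}) and (\ref{mto}), we get
\begin{equation}\label{sub}
\Psi_\theta(x)\le\E_x\big[\Psi_\theta(\sigma,B_\sigma)\big],
\end{equation}
provided that trajectories cannot enter the window before $\sigma$. For $\|\cdot\|_\tail$ this proviso is not needed.

Our basic tool is the following. Let $\Pi$ be a Poisson process of finite intensity $\nu$, let $M\in L^2(\nu)$ and $|F|\le1$. By Mecke's formula \cite{LP},
\begin{equation}\label{mecke}
\Big|\int M(\xi)\,\E\big[F(\Pi+\delta_\xi)-F(\Pi)\big]\nu(d\xi)\Big|=\Big|\E\Big[F(\Pi)\Big(\sum_{\xi\in\Pi}M(\xi)-\nu(M)\Big)\Big]\Big|\le\nu(M^2)^{1/2}.
\end{equation}

\begin{lemma}\label{local}
For all large $t$, all $\theta\in(0,1]$ and $3\gamma(t)\le y\le t^{\beta_2}$,
$$\Psi_\theta(t,y)^2\le C\theta^{-1}t^3e^y.$$
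For the seminorm $\|\cdot\|_\tail$, this holds for $0\le y\le t^{\beta_2}$.
\end{lemma}

\pf We first find a crowd near $x=(t,y)$. For an immigrant at $(s',y')\in\mathcal R_t$, let $N$ be the number of its descendants which lie in $[y,y+1]$ at time $t-1$ and whose ancestral depths have stayed greater than $y-1$. By (\ref{mto}), (\ref{killed}) and Lemma \ref{second},
$$\E[N]\ge cy't^{-3/2}e^{y-y'},\qquad\E[N^2]\le Ce^{y-y'}.$$
So $\p(N\ge1)\ge cy'^2t^{-3}e^{y-y'}$. By (\ref{rich}), the number of immigrants with $N\ge1$ is Poisson with mean at least $\theta t^{-3}e^y$.

Choose one of these descendants for each such immigrant, and follow its line of first children during $[t-1,t-\frac12]$. Keep the lines which move by at most $1$, up to a maximum of $\lceil e^y\rceil$ lines. The number $K$ of lines kept satisfies
\begin{equation}\label{K}
\E\big[(1+K)^{-1/2}\big]\le C(t^3/\theta)^{1/2}e^{-y/2}.
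\end{equation}
Condition on everything except the second children born on these lines during $[t-1,t-\frac12]$, and their subtrees. Their birth points $x'$ form a Poisson process of total mass $K/4$ in $[t-1,t-\frac12]\times[y-1,y+2]$.

Let $\pi_x$ be the law of the configuration at time $t+1$ of a BBM started from $x$. For $x'$ as above, we claim that
\begin{equation}\label{chi}
\int\frac{d\pi_x}{d\pi_{x'}}\,d\pi_x\le C.
\end{equation}
Indeed, stop the initial particle at its first branching, or at time $t+1$ if this comes first. The laws $\pi_x$ and $\pi_{x'}$ are the images, under one Markov kernel, of the two laws of this stopping point. At time $t+r$, with $0<r\le1$, the ratio of the two densities is at most $C\sup_wp_r(w)/p_{r+r'}(w+O(1))$ for some $r'\in[\frac12,1]$. This is at most $Cr^{-1/2}$, which is integrable. The claim follows from Jensen's inequality.

By convexity, (\ref{chi}) also holds for any mixture $\bar\pi$ of the $\pi_{x'}$. Apply (\ref{mecke}) with $\nu=\frac K4\bar\pi$ and $M=\frac4K\,d\pi_x/d\bar\pi$. We see that adding a BBM started from $x$ changes the conditional law of the system after time $t+1$ by at most $C(1+K)^{-1/2}$ in total variation. With (\ref{K}), this proves the lemma for $\|\cdot\|_\tail$.

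For $\|\cdot\|_{T,T'}$, erase the part before time $t+1$ of the subtrees of these second children and of the added BBM. If $y\ge3\gamma(t)$, this does not affect the window unless one of these particles moves by $y/3$ within time $2$. The conditional probability of this event is at most $C(K+1)e^{-cy^2}\le Ce^{-y}$. \qed

The next lemma hides particles at smaller depths, on average over time. For $J>0$, we say that $(H_J)$ holds if for every $\theta>0$ there is $C_\theta$ such that, for the seminorm $\|\cdot\|_\tail$,
\begin{equation*}
\Psi_\theta(t,y)\le C_\theta(1+y)(1+t+y^2)^J\qquad\text{for all }t\ge0,\ y\ge0.\tag{$H_J$}
\end{equation*}
For $S\ge1$ we write $e_S(r):=\exp\{-c(r/S)^{\beta_1}\}$.

\begin{lemma}\label{average}
Assume $(H_J)$, and fix $b,\theta>0$. Let $\ell:=b\log t$ and $S:=t\log^4t$. Let $h$ be a function on $[t,\infty)\times[\ell,\ell+1]$ with $|h(s,y)|\le C(1+s-t)^{-1/2}e_S(s-t)$. Then, as $t\to\infty$,
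$$\Big\|\iint h(s,y)\,e^y\,U_{s,y}*Q^\theta\,ds\,dy\Big\|_\tail\le t^{o(1)}\big(t^{3/4+b/2}+t^{1/2+2J-b}\big).$$
\end{lemma}

\pf Let $\nu$ be the law of the labelled tree of a BBM, integrated over its starting point against the restriction of $\mu$ to $\mathcal R_t$. Call a particle \emph{good} if its ancestral depths have stayed greater than $\ell-1$. For $s\ge t$ and $y\in[\ell,\ell+1]$, the density of good particles under $\nu$ is $e^yn(s,y)$, where, by (\ref{killed}) and (\ref{rich}),
$$n(s,y):=\int_{\mathcal R_t}e^{-y'}p^0_{s-s'}(y'-\ell+1,y-\ell+1)\,\mu(ds',dy')\ge t^{-o(1)}s^{-3/2}.$$
Put $g:=h/n$, extended by zero, and
$$M:=2\sum_{\substack{\text{branching points }x\\ \text{of good particles}}}g(x)-\int\sum_{u\text{ good}}g\big(s,V_u(s)\big)\,ds.$$
This is a compensated jump martingale. Therefore $\nu(M)=0$ and
$$\nu(M^2)=2\iint\frac{h^2e^y}{n}\,ds\,dy\le t^{3/2+b+o(1)}.$$

Let $\Gamma_{s,y}$ be the Palm law of the tree under $\nu$, given a good particle at $(s,y)$. The spine decomposition (see \cite{CR,HR}) describes it as follows. The ancestral line is a Brownian bridge from a random point $(s',y')\in\mathcal R_t$ to $(s,y)$, conditioned to stay greater than $\ell-1$. Independent BBMs are born along it at rate $1$, and one more starts from $(s,y)$. If the particle branches at $(s,y)$, the law becomes $\Gamma_{s,y}*P_{s,y}$. Since the branching rate is $1/2$, the image of the signed measure $M\nu$ on $\Omega$ is
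$$\iint h(s,y)\,e^y\,\Gamma_{s,y}*U_{s,y}\,ds\,dy.$$
The immigration $Q^\theta$ contains a Poisson process of trees of intensity $\theta\nu$. So (\ref{mecke}) gives
\begin{equation}\label{palm}
\Big\|\iint h\,e^y\,\Gamma_{s,y}*U_{s,y}*Q^\theta\,ds\,dy\Big\|_\tail\le\big(\nu(M^2)/\theta\big)^{1/2}\le t^{3/4+b/2+o(1)}.
\end{equation}

We now remove $\Gamma_{s,y}$. Set $D:=s-s'$, $a:=y'-\ell+1$ and $a':=y-\ell+1\in[1,2]$. The mean occupation density of the bridge at depth $\ell-1+w$ is
$$\frac1{p^0_D(a,a')}\int_0^Dp^0_r(a,w)\,p^0_{D-r}(w,a')\,dr\le C(w+w^2).$$
To see this, split the integral at $D/2$. On each half, use the pointwise bound in (\ref{killed}) for the factor with the longer time, and the integral bound for the other factor. By (\ref{tele}) and $(H_J)$, both $\|(\Gamma_{s,y}-\delta)*Q^{\theta/2}\|_\tail$ and $\|U_{s,y}*Q^{\theta/2}\|_\tail$ are thus at most $C\ell s^Je^{-\ell}$. By (\ref{product}), replacing $\Gamma_{s,y}$ by $\delta$ in (\ref{palm}) costs at most
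$$C\iint|h|\,e^y\,\ell^2s^{2J}e^{-2\ell}\,ds\,dy\le t^{1/2+2J-b+o(1)}.$$
\qed

\section{A fundamental solution which decays fast}

This section is the main place where $\beta_1<1/2$ is needed. Let $\kappa:=2\beta_1/(1+\beta_1)<1$.

\begin{lemma}\label{kernel}
For each $a\ge0$, there is a smooth solution $r_a$ of $\partial_tr=\frac12\partial_y^2r$ on $[0,\infty)^2$, with $r_a(0,\cdot)=0$, such that $G_a(t,y):=p_t(y-a)-r_a(t,y)$ satisfies
\begin{equation}\label{L1}
\int_0^\infty\big(|G_a|+|\partial_yG_a|\big)(t,y)\,dy\le C(1+t^{-1/2})\exp\big(Ca^\kappa-ct^{\beta_1}\big).
\end{equation}
If $a\le1$, then moreover $|r_a|+|\partial_yr_a|\le Ce^{-y/2}$ for $t\le1$, and $|G_a|+|\partial_yG_a|\le Ce^{-ct^{\beta_1}}$ for $t\ge1$.
\end{lemma}

\pf Let $q:=2\beta_1/(1-\beta_1)$. As $q<2$, we can choose $\vartheta\in(\pi/4,\pi/2)$ with $q\vartheta<\pi/2$. Let $\mathcal C$ be the boundary of the sector $\{|\arg z|\le\vartheta\}$, oriented upwards. In this sector, define
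$$\Theta(z):=\frac1A\int_0^ze^{-w^{-q}-(a+1)w}\,dw,\qquad A:=\int_0^\infty e^{-w^{-q}-(a+1)w}\,dw.$$
Since $\kappa=q/(q+1)$, looking at $w$ of order $(a+1)^{-1/(q+1)}$ shows that $1/A\le Ce^{Ca^\kappa}$. Integrating along the segment $[0,z]$ and along the half-line $z+[0,\infty)$ respectively, we get
\begin{equation}\label{theta}
|\Theta(z)|\le A^{-1}|z|\,e^{-c|z|^{-q}},\qquad|e^{az}(1-\Theta(z))|\le A^{-1}e^{-\re z}.
\end{equation}
Deforming the Fourier integral gives $p_t(y)=\frac1{2\pi i}\int_{\mathcal C}e^{tz^2/2-zy}dz$. We set
$$r_a(t,y):=\frac1{2\pi i}\int_{\mathcal C}e^{tz^2/2+z(a-y)}(1-\Theta(z))\,dz,$$
so that
$$G_a(t,y)=\frac1{2\pi i}\int_{\mathcal C}e^{tz^2/2+z(a-y)}\,\Theta(z)\,dz.$$
By (\ref{theta}), $r_a$ is smooth on $[0,\infty)^2$ and solves the heat equation, and $r_a(0,\cdot)=0$ by Cauchy's theorem.

Move the contour to $\mathcal C+(1+t)^{-1/2}$, on which $\re(tz^2)\le C$. This yields
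\begin{equation}\label{early}
|r_a|+|\partial_yr_a|\le CA^{-1}e^{-y/\sqrt{1+t}}.
\end{equation}
On the other hand, keeping the contour $\mathcal C$,
$$|G_a|+|\partial_yG_a|\le CA^{-1}\int_0^\infty\rho(1+\rho)\,e^{-c\rho^{-q}-ct\rho^2+a\rho-c\rho y}\,d\rho.$$
We have $a\rho\le\frac c2t\rho^2+Ca^2/t$ and $\rho^{-q}+t\rho^2\ge t^{q/(q+2)}=t^{\beta_1}$. So for $t\ge1$, both the supremum and the integral in $y$ of the last expression are at most $CA^{-1}\exp(Ca^2/t-ct^{\beta_1})$.

If $t\ge\max(1,a^{2-\kappa})$, then $a^2/t\le a^\kappa$, and (\ref{L1}) follows. Otherwise $t^{\beta_1}\le1+a^\kappa$, and (\ref{L1}) follows from (\ref{early}). The bounds for $a\le1$ are contained in the same two estimates. \qed

For $S\ge1$ and $0\le a\le\sqrt S$, let $G^S_a(t,y):=S^{-1/2}G_{a/\sqrt S}(t/S,y/\sqrt S)$. This function is again $p_t(y-a)$ minus a smooth solution vanishing at time $0$. By Lemma \ref{kernel},
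\begin{equation}\label{scaled}
\begin{gathered}
\int_0^\infty|G^S_a(t,y)|\,dy\le Ce_S(t),\qquad|G_a^S(t,y)|\le Ct^{-1/2}e_S(t),\\
|G^S_a(t,y)|+|\partial_yG^S_a(t,y)|\le C(1+t)^{-1/2}e_S(t)\quad\text{if }|y-a|\ge1\text{ or }t\ge S.
\end{gathered}
\end{equation}

\section{The influence of one particle}

Let $F$ be $\cO_{T,T'}$-measurable with $|F|\le1$, and let $\theta>0$. For $x=(t,y)$, set
$$\psi(x):=e^y\,(U_x*Q^\theta)(F),\qquad\psi_2(x):=e^y\,(U_x*U_x*Q^\theta)(F).$$
By (\ref{product}), $|\psi_2|\le e^{-y}\Psi_{\theta/2}^2$. Both functions vanish for $t>T'$. They are bounded, because a BBM started from $x$ is seen by $F$ with probability at most $e^{\gamma(T')-y}$.

Outside the region $\{T\le t\le T',\ y\le\gamma(t)\}$, the trajectory of the initial particle is not seen by $F$. Decompose at the first branching and use $P_x*P_x-P_x=U_x+U_x*U_x$. We find that $\phi:=e^{-y}\psi$ is a mild solution of $\partial_t\phi+\frac12\partial_y^2\phi+\partial_y\phi+\frac12\phi+\frac12e^{-y}\psi_2=0$ there. Hence, outside this region, $\psi$ is continuous and satisfies, in the sense of distributions,
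\begin{equation}\label{pde}
\partial_t\psi+\tfrac12\partial_y^2\psi=-\tfrac12\psi_2.
\end{equation}
If $F$ is $\cO$-measurable instead, the same argument gives (\ref{pde}) everywhere.

Fix a smooth $\chi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[1,\infty)$. Let $\ell(\cdot)\ge0$ be a smooth curve with $\ell\ge\gamma$ on $[T,T']$, and put $\chi(s,y):=\chi_0(y-\ell(s))$. Let $a\ge\ell(t)+2$, and let $G(s,y)$ stand for $G_a(s-t,y)$ or $G_a^S(s-t,y)$. Testing (\ref{pde}) against $\chi G$ on $\{s\ge t\}$ gives
\begin{equation}\label{repr}
\psi(t,a)=\frac12\iint\chi G\,\psi_2-\iint h\,\psi,\qquad h:=\big(\partial_s\chi-\tfrac12\partial_y^2\chi\big)G-\partial_y\chi\,\partial_yG.
\end{equation}
There is no boundary term at infinity, by (\ref{L1}) and the boundedness of $\psi$. Note that $h$ is supported in $\{\ell(s)\le y\le\ell(s)+1\}$.

\subsection{A subexponential bound}

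\begin{proposition}\label{apriori}
There is $t_*$ such that, for each of our seminorms and all $t\ge t_*$, $y\ge0$,
\begin{align}
\Psi_{1/t}(t,y)&\le e^{2\gamma(t)+y/2},\label{weak}\\
\Psi_{2/t}(t,y)&\le Ce^{4\gamma(t)+Cy^\kappa}.\label{strong}
\end{align}
\end{proposition}

\pf By (\ref{limit}), it suffices to treat $\|\cdot\|_{T,T'}$.

We first show that, if $t\ge2$ and (\ref{weak}) holds at all times $s\ge t$, then (\ref{strong}) holds at time $t$. For $y\le\gamma(t)+2$ this is trivial. Otherwise, use (\ref{repr}) with $a=y$, $\theta=2/t$, the curve $\ell=\gamma$ and the kernel $G_a$. As $\theta/2\ge1/s$, (\ref{weak}) gives $|\psi_2(s,\cdot)|\le e^{4\gamma(s)}$. On the support of $h$, we have $|\psi|\le2e^{\gamma(s)+1}$ and $|h|\le C(|G|+|\partial_yG|)$. Since $\gamma(s)\le\gamma(t)+(s-t)^\beta$ and $\beta<\beta_1$, (\ref{strong}) follows from (\ref{L1}).

Next, we show that if $t$ is large and (\ref{strong}) holds at time $2t$, then (\ref{weak}) holds at time $t$. For $y\le3\gamma(t)$, use $\Psi\le2e^y$. For $3\gamma(t)\le y\le t^{\beta_2}$, use Lemma \ref{local}. For $y\ge t^{\beta_2}$, apply (\ref{sub}), stopping at time $2t$ or at depth $\gamma(2t)$:
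$$\Psi_{1/t}(t,y)\le2e^{\gamma(2t)}+Ce^{4\gamma(2t)+Cy^\kappa}\,\E\big[e^{C|B_{2t}-B_t|^\kappa}\big].$$
The last expectation is at most $\exp(Ct^{\kappa/(2-\kappa)})=\exp(Ct^{\beta_1})$. As $\kappa<1$ and $\beta_1<\beta_2$, the right-hand side is at most $e^{y/2}$ when $t\ge t_*$, where $t_*$ does not depend on $T,T'$.

So, for $t\ge t_*$, the bound (\ref{weak}) at all times $s\ge2t$ implies (\ref{weak}) at time $t$. Since $\Psi=0$ after time $T'$, a downward induction completes the proof. \qed

\subsection{Polynomial bounds}

From now on, $\Psi$ refers to the seminorm $\|\cdot\|_\tail$, and constants may depend on $\theta$.

\begin{lemma}\label{tailrepr}
Let $t\ge\max(t_*,2/\theta)$, $\ell\ge0$ and $\ell+2\le a\le\sqrt S$. There is a function $h$ on $[t,\infty)\times[\ell,\ell+1]$, with $|h(s,y)|\le C(1+s-t)^{-1/2}e_S(s-t)$, such that
\begin{multline*}
\Psi_\theta(t,a)\le\int_t^\infty\!\!\int_\ell^\infty|G_a^S(s-t,y)|\,e^{-y}\,\Psi_{\theta/2}(s,y)^2\,dy\,ds\\
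+\Big\|\iint h(s,y)\,e^y\,U_{s,y}*Q^\theta\,ds\,dy\Big\|_\tail.
\end{multline*}
\end{lemma}

\pf Let $h$ be the function in (\ref{repr}) for the kernel $G^S_a$ and the constant curve $\ell$. Its bound comes from (\ref{scaled}).

For large $T$, apply (\ref{repr}) with the curve $\ell+\chi_0(s-T+1)\gamma(s)$. This changes the boundary term only at times $s\ge T-1$. By (\ref{scaled}), the change is at most
$$C\int_{T-1}^\infty\gamma(s)\,e^{\ell+\gamma(s)}\,e_S(s-t)\,ds,$$
which tends to $0$ as $T\to\infty$ because $\beta<\beta_1$. We thus obtain the stated inequality for $\|\cdot\|_{T,T'}$, up to this error. Now let $T'\to\infty$, then $T\to\infty$, and use (\ref{limit}). Dominated convergence applies, since $e^{-y}\Psi_{\theta/2}(s,y)^2\le e^{4\gamma(s)}$ for all these seminorms by (\ref{weak}). \qed

\begin{proposition}\label{poly}
$(H_J)$ holds for every $J>1/2$.
\end{proposition}

\pf We start with $(H_5)$. For large $s$ and all $y\ge0$, we have $e^{-y}\Psi_{\theta/2}(s,y)^2\le s^4$. This follows from Lemma \ref{local} if $y\le s^{\beta_2}$, and from (\ref{strong}) otherwise. Apply Lemma \ref{tailrepr} with $\ell=0$ and $S=t+a^2$, bounding the last term by $C\iint|h|$. We get $\Psi_\theta(t,a)\le C(t+a^2)^5$ for $t$ large and $a\ge2$. The case $a\le2$ is trivial. Smaller times are covered by (\ref{sub}), stopping at a fixed large time or at depth $0$. This proves $(H_5)$.

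Assume now $(H_J)$ for some $J>1/2$. Let $t$ be large, and take
$$S:=t\log^4t,\qquad b:=\tfrac43J-\tfrac16,\qquad\ell:=b\log t.$$
For $\ell+2\le a\le\sqrt S$, the first term in Lemma \ref{tailrepr} is at most $t^{1/2+2J-b+o(1)}$, by $(H_J)$ and the second bound in (\ref{scaled}). The second term is bounded by Lemma \ref{average}. With our choice of $b$,
$$\tfrac34+\tfrac b2=\tfrac12+2J-b=\tfrac23(1+J).$$
For $a\le\ell+2$, we use $(H_J)$ directly. Altogether,
\begin{equation}\label{sup}
\sup_{0\le a\le\sqrt t\log^2t}\Psi_\theta(t,a)\le t^{J^*+1/2+o(1)},\qquad J^*:=\max\big(J-\tfrac12,\ \tfrac16+\tfrac23J\big).
\end{equation}

Given $s,y\ge0$, let $t:=t_0+2(s+y^2)$, where $t_0$ is a large constant. Stopping at time $t$ or at depth $0$ in (\ref{sub}),
$$\Psi_\theta(s,y)\le2+\int_0^\infty p^0_{t-s}(y,a)\,\Psi_\theta(t,a)\,da.$$
The total mass of $p^0_{t-s}(y,\cdot)$ is at most $Cy/\sqrt t$. The values $a>\sqrt t\log^2t$ contribute $O(1)$, by $(H_5)$ and the Gaussian tail. So (\ref{sup}) gives $(H_{J'})$ for every $J'>J^*$. The iterates of the continuous increasing map $J\mapsto J^*$, started from $5$, decrease to $1/2$. The proposition follows. \qed

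\section{Proof of Theorem \ref{main}}

\subsection{Delays are invisible}

\begin{proposition}\label{delay}
For all points $x,x'$ and all $\tau\ge0$, the measure $(P_{x+(\tau,0)}-P_x)*P_{x'}$ vanishes on $\cO$.
\end{proposition}

\pf By Lemma \ref{contains}, it is enough to show that $\|(P_{x+(\tau,0)}-P_x)*Q^1\|_\tail=0$ for every rich $\mu$. Constants in this proof may depend on $x$ and $\tau$.

We first delay one particle at a large depth $L$. Let $F$ be $\cO$-measurable with $|F|\le1$, and define $\psi,\psi_2$ as in Section 5, with $\theta=1$. In the strip $L/2\le y\le3L/2$, property $(H_{3/4})$ gives
$$|\psi(t,y)|\le CL(t+L^2)^{3/4},\qquad|\psi_2(t,y)|\le CL^2(t+L^2)^{3/2}e^{-L/2}.$$
The exit time of this strip, for a Brownian motion started at $L$, has density $L^{-2}f(\cdot/L^2)$. Here $f$ is a fixed smooth function on $\R$, which vanishes on $(-\infty,0]$ and whose derivative decays exponentially. By (\ref{pde}),
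$$\psi(t,L)=\int_0^\infty L^{-2}f\Big(\frac{s-t}{L^2}\Big)\frac{\psi(s,L/2)+\psi(s,3L/2)}2\,ds+O\Big(L^4(t+L^2)^{3/2}e^{-L/2}\Big).$$
Replacing $t$ by $t+\tau$ changes the integral by at most $CL^{-2}\cdot L(t+L^2)^{3/4}$. Hence
\begin{equation}\label{one}
\|(P_{t+\tau,L}-P_{t,L})*Q^1\|_\tail\le Ce^{-L}L^{1/2}(1+t/L^2)^{3/2}.
\end{equation}

Now let $x=(t,y)$, and stop the particles when they first reach depth $L$, at times $t_1,\dots,t_N$. On $\cO$, the law $P_x$ is the expectation of $P_{t_1,L}*\dots*P_{t_N,L}$. The law $P_{x+(\tau,0)}$ is given by the same formula with $t_i+\tau$ in place of $t_i$.

Fix $\alpha>|y|$. Outside an event of probability at most $e^{-\alpha-y}$, no particle reaches depth $-\alpha$. Delay the stopped particles one at a time, and use (\ref{one}) and (\ref{mto}). Writing $H_a$ for the hitting time of $a$ by $B$,
\begin{align*}
\|(P_{x+(\tau,0)}-P_x)*Q^1\|_\tail&\le2e^{-\alpha-y}+CL^{1/2}\,\E_x\big[(1+H_L/L^2)^{3/2};\,H_L<H_{-\alpha}\big]\\
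&\le2e^{-\alpha-y}+C\alpha L^{-1/2}
\end{align*}
for $L\ge\alpha$. Indeed, $\{H_L<H_{-\alpha}\}$ has probability $(y+\alpha)/(L+\alpha)$, and given this event $H_L/L^2$ has bounded moments, being a rescaled hitting time of a three-dimensional Bessel process. Let $L\to\infty$, and then $\alpha\to\infty$. \qed

\subsection{End of the proof}

Let $A\in\cO$, and let $j\ge2$. Apply Proposition \ref{delay} to one particle at a time, another one playing the role of $x'$. We see that $(P_{t_1,n}*\dots*P_{t_j,n})(A)$ does not depend on $t_1,\dots,t_j$. Call it $h_n(j)$, and set $h_n(1):=0$.

Let $\mathcal G_n$ be the $\sigma$-field of the BBM stopped at depth $n$. By the strong branching property,
$$\p(A\,|\,\mathcal G_n)=h_n(N_n)\quad\text{on }\{N_n\ge2\}.$$
The functions $f_n(z):=h_n(\lceil c_nz\rceil)$ take values in $[0,1]$. Along a subsequence, they converge weak-$*$ in $L^\infty(0,\infty)$ to some function $f$. For fixed $k$, since $N_n\to\infty$,
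$$\p(A\,|\,\mathcal G_k)=\lim_{n\to\infty}\int_0^\infty f_n(z)\,c_n\,\p\big(N_n=\lceil c_nz\rceil\,\big|\,N_k\big)\,dz.$$
By Fact \ref{gw} and Scheff\'e's lemma, the probability density in this integral converges in $L^1$ to $w_{k,N_k}$. Taking the limit along the subsequence,
$$\p(A\,|\,\mathcal G_k)=\int_0^\infty f(z)\,w_{k,N_k}(z)\,dz=\E[f(Z)\,|\,\mathcal G_k].$$
The $\sigma$-fields $\mathcal G_k$ generate the whole BBM. Letting $k\to\infty$, we obtain $\mathbf 1_A=f(Z)$ almost surely.

Thus $\cO\subset\sigma(Z)$ for every $\beta<1/2$, and so $\cT_\beta\subset\sigma(Z)$ for every $\beta<1/2$. Together with (\ref{ergodic}), this proves Theorem \ref{main}. \qed

\noindent\textbf{Proof of Corollary \ref{families}:} Given $\mathcal F_s$, the pair $(R(t),I_s(t))$ is a function of the rightmost positions, at time $t-s$, of finitely many independent BBMs. The tail $\sigma$-field of finitely many independent processes is generated by their separate tail $\sigma$-fields. By Theorem \ref{main}, these are the $\sigma(Z^u)$. \qed

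\section{Proof of Theorem \ref{wide}}

Fix $\beta\in(1/2,1)$. For $z\in\mathbb C$, consider the martingale
$$\widehat W_t(z):=\sum_{u\in\cN(t)}e^{-(1-z)V_u(t)-z^2t/2}.$$
For $z\in(0,1/2)$, it converges to $W(\sqrt2(1-z))$. Since $W$ is analytic, it suffices to prove that these limits are $\cO$-measurable.

Fix $\alpha>0$, on which constants may depend, and let $E_\alpha$ be the event that no particle reaches depth $-\alpha$. For large $T$, let primes denote a copy of the BBM which is conditionally independent of it, with the same conditional law, given $\cO_T$. Define
$$v(z):=\log\E\Big[\big|\widehat W_T(z)-\widehat W'_T(z)\big|^2;\,E_\alpha\cap E'_\alpha\Big].$$
This is the logarithm of the squared norm of a holomorphic function with values in $L^2$, so $v$ is subharmonic.

\medskip
\noindent\emph{A general bound.} Freeze the contribution of each particle when it reaches depth $-\alpha$. This gives a martingale which agrees with $\widehat W(z)$ on $E_\alpha$. By (\ref{mto}), its second moment at time $T$ is
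$$1+\big(|1-z|^2+\tfrac12\big)\int_0^Te^{-s\re z^2}\,\E\Big[e^{-(1-2\re z)B_s};\,\min_{r\le s}B_r>-\alpha\Big]ds.$$
Therefore
\begin{equation}\label{general}
v(z)\le C+\log T+T\max(0,-\re z^2)\qquad\text{for }|z|\le1/2.
\end{equation}

\medskip
\noindent\emph{A bound on a short segment.} Let $\rho:=T^{-1/4}$, $z\in[-2\rho,-\rho]$ and $\ell:=T^\beta-2$. With $\chi_0$ as in Section 5, put
$$g(s,y):=\chi_0(y-\ell)\,e^{-(1-z)y-z^2s/2},\qquad\mathcal L:=\partial_s+\tfrac12\partial_y^2+\partial_y+\tfrac12.$$
Then $\mathcal Lg$ is supported in $\{\ell\le y\le\ell+1\}$, which lies in the window for $s\ge T$. By (\ref{mto}), $\E\sum_ug(s,V_u(s))\le e^{-z^2s/2}$, which tends to $0$. So It\^o's formula on $[T,\infty)$ gives
$$\sum_{u\in\cN(T)}g\big(T,V_u(T)\big)=-\int_T^\infty\sum_{u\in\cN(s)}\mathcal Lg\big(s,V_u(s)\big)\,ds-M,$$
where $M$ is the limit of a martingale and
$$\E[M^2]=\int_T^\infty\E\Big[e^{B_s}\big((\partial_yg)^2+\tfrac12g^2\big)(s,B_s)\Big]ds\le C\rho^{-2}e^{-\ell}.$$
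The integral of $\mathcal Lg$ is $\cO_T$-measurable, and so is $\widehat W_T(z)-\sum_ug(T,V_u(T))$. Hence $\widehat W_T(z)-\widehat W_T'(z)=M'-M$, and for large $T$,
\begin{equation}\label{segment}
v(z)\le-T^\beta/2\qquad\text{for }z\in[-2\rho,-\rho].
\end{equation}

\medskip
\noindent\emph{Propagation of smallness.} In the disc $\{|z|\le4\rho\}$, (\ref{general}) gives $v\le C\sqrt T$. In this disc slit along $[-2\rho,-\rho]$, the harmonic measure of the slit is bounded below on $\{|z|\le\rho\}$ by an absolute constant. Since $\beta>1/2$, (\ref{segment}) and the maximum principle give
$$v\le-cT^\beta\quad\text{on }\{|z|\le\rho\}.$$
Now consider the domain $\{\rho<|z|<\frac12,\ |\arg z|<\frac\pi4\}$. On its closure, $v\le C+\log T$ by (\ref{general}). The harmonic function $\rho^2\re(z^{-2}-16z^2)$ is at most $1$ on the inner arc, and it vanishes on the rest of the boundary. So, for fixed $z\in(0,1/2)$,
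$$v(z)\le C+\log T-cT^{\beta-1/2}\big(z^{-2}-16z^2\big)\longrightarrow-\infty\qquad\text{as }T\to\infty.$$

As $\p(E_\alpha^c)\le e^{-\alpha}$ and $\alpha$ is arbitrary, $\widehat W_T(z)-\widehat W_T'(z)\to0$ in probability. Consequently, the difference between $\widehat W_T(z)$ and its conditional median given $\cO_T$ tends to $0$ in probability. The limit of $\widehat W_T(z)$ is thus $\cO$-measurable.

It remains to check that this limit $\widehat W$ is not a function of $Z$. Let $(\tau,y)$ be the first branching point. Then
$$Z=e^{-y}Z_1,\qquad\widehat W=e^{-(1-z)y-z^2\tau/2}\,W_1,$$
where the pair of positive variables $(Z_1,W_1)$ is independent of $(\tau,y)$. Since $(\tau,y)$ has a density in the plane, so does $(\log Z,\log\widehat W)$. Hence $\cT_\beta\ne\sigma(Z)$, and the proof is complete. \qed

\end{document}
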